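\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[A short proof of the non-symmetric Kesten criterion]
{A short proof of the non-symmetric Kesten criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dougall and Sharp proved that a finitely generated group is amenable exactly
when a non-degenerate random walk on it has the same spectral radius as its
image in the torsion-free abelianisation. We give a short, self-contained
proof, valid for all countable groups. Both implications come from the Green
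series: above the spectral radius its sum yields a homomorphism, and below the
spectral radius its partial sums yield almost invariant vectors. We also
shorten the deduction of the ratio limit theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on a countable group $G$, with support
$S_\mu$. Throughout, $\mu$ is \emph{non-degenerate}, meaning that every element
of $G$ is a product of one or more elements of $S_\mu$. The support may be
infinite, and no symmetry or moment condition is imposed. For a function $f$ on
$G$, write
\[
(sf)(x)=f(s^{-1}x), \qquad \mu\ast f=\sum_{s\in G}\mu(s)\,sf .
\]
The random walk driven by $\mu$ has law $\mu^{\ast n}$ at time $n$, where
$\mu^{\ast 0}=\delta_e$, and its \emph{spectral radius} is
\[
\lambda(G,\mu)=\limsup_{n\to\infty}\mu^{\ast n}(e)^{1/n}.
\]
This lies in $(0,1]$, since $\mu^{\ast rn}(e)\ge\mu^{\ast r}(e)^n$ and
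$\mu^{\ast r}(e)>0$ for some $r\ge1$.

The group $G$ is \emph{amenable} if it has a Banach mean, that is, a positive
linear functional $M:\ell^\infty(G)\to\R$ with $M(1)=1$ and $M(sf)=M(f)$ for
all $s$ and $f$. For symmetric $\mu$, Kesten \cite{Kesten} showed that this is
equivalent to $\lambda(G,\mu)=1$. A biased walk on $\Z$ shows that the
equivalence fails without symmetry, and Dougall and Sharp found the correct
replacement. The purpose of this note is to give a simpler proof of their
theorem.

Let $\overline G$ be the quotient of $G/[G,G]$ by its torsion subgroup, let
$\pi:G\to\overline G$ be the quotient map, and put $\bar\mu=\pi_*\mu$.

\begin{theorem}[Non-symmetric Kesten criterion]\label{thm:kesten}
For every non-degenerate probability measure $\mu$ on a countable group $G$,
\[
G\text{ is amenable}\iff\lambda(G,\mu)=\lambda(\overline G,\bar\mu).
\]
\end{theorem}

For finitely generated $G$ this is Theorem 1.1 of \cite{DS24}, and the case of
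finite support goes back to \cite{DS21}. There are extensions to skew products
by Gomez and Terhesiu \cite{GT} and by Sharp \cite{Sharp}.

We shall compare both spectral radii with the infimum of the Laplace transform
\[
\phi_\mu:\Hom(G,\R)\to(0,+\infty],\qquad
\phi_\mu(\chi)=\sum_{g\in G}e^{\chi(g)}\mu(g).
\]
This also gives quick proofs of the two consequences drawn in \cite{DS24}. Call
$\mu$ \emph{centred} if every $\chi\in\Hom(G,\R)$ has $\mu$-integral zero, and
\emph{aperiodic} if $\mu^{\ast n}(e)>0$ for all large $n$.

\begin{corollary}\label{cor:centred}
Suppose that $G$ is finitely generated, with word length $|\cdot|$, and that
$\sum_g e^{c|g|}\mu(g)<\infty$ for some $c>0$. Then $\lambda(G,\mu)=1$ exactly
when $G$ is amenable and $\mu$ is centred.
\end{corollary}

\begin{theorem}[Ratio limit theorem]\label{thm:ratio}
If $G$ is amenable and $\mu$ is aperiodic then
\[
\lim_{n\to\infty}\frac{\mu^{\ast n}(g)}{\mu^{\ast n}(e)}=e^{-\xi(g)}
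\qquad\text{for all } g\in G,
\]
where $\xi\in\Hom(G,\R)$ is the unique solution of
$\phi_\mu(\xi)=\lambda(G,\mu)$.
\end{theorem}

The simplest earlier proof of Theorem \ref{thm:kesten} that we know is the one
in \cite{DS24}, which is also the model for \cite{Sharp}. Most of its forward
implication is spent constructing a positive eigenfunction with eigenvalue
$\lambda(G,\mu)$. The Green series $\sum_n t^{-n}\mu^{\ast n}$ is modified so
that it diverges at the critical parameter, ratios of the modified series are
estimated uniformly, a subsequential limit is extracted, and the eigenvalue
equation is passed to the limit. The converse rests on two outside theorems:
Stone's formula for the spectral radius on $\Z^k$ \cite{Stone,Stone2}, and Day's
form of Kesten's criterion \cite{Day}.

Our proof needs neither the eigenfunction nor these two theorems. For the
forward implication, the unmodified series at a fixed $t>\lambda(G,\mu)$ is
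enough. Stone's formula is then the same implication applied to $\overline G$.
For the converse, we use a partial sum of the series at $t<\lambda(G,\mu)$.
Beyond elementary inequalities, the proof of Theorem \ref{thm:kesten} quotes
only the Banach--Alaoglu theorem and the amenability of abelian groups.

\begin{remark}
We keep two ideas from \cite{DS24}. One is to tilt $\mu$ by a homomorphism. The
other, due to Roblin \cite{Roblin}, is to apply a Banach mean to the logarithm
of a ratio and then use Jensen's inequality. Dey, Oh and Tsouvalas \cite{DOT}
have recently applied Roblin's averaging above the critical exponent, in a study
of the growth of coamenable normal subgroups. The superharmonicity of the Green
series is classical \cite[\S7]{Woess}, and Northshield \cite{Northshield}
relates superharmonic functions to amenability for symmetric walks. Deducing
amenability from almost invariant vectors in $\ell^2(G)$ is also classical; see
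\cite{Day}.
\end{remark}

The note is arranged as follows. Section \ref{sec:reduction} reduces Theorem
\ref{thm:kesten} to a proposition about $\phi_\mu$, from which Section
\ref{sec:centred} deduces Corollary \ref{cor:centred}. The two implications of
the proposition are proved in Sections \ref{sec:toamenable} and
\ref{sec:amenableto}. Section \ref{sec:ratio} treats the ratio limit theorem.

\section{Reduction to a variational formula}\label{sec:reduction}

Since $e^\chi$ is multiplicative for $\chi\in\Hom(G,\R)$, we have
\begin{equation}\label{eq:tilt}
(e^\chi\mu)^{\ast n}=e^\chi\mu^{\ast n},
\end{equation}
and this measure has total mass $\phi_\mu(\chi)^n$. Evaluating at the identity
gives $\mu^{\ast n}(e)\le\phi_\mu(\chi)^n$, and so
\begin{equation}\label{eq:easy}
\lambda(G,\mu)\le\inf\phi_\mu\le\phi_\mu(0)=1.
\end{equation}

\begin{proposition}\label{prop:main}
For every non-degenerate probability measure $\mu$ on a countable group $G$,
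\[
G\text{ is amenable}\iff\lambda(G,\mu)=\inf\phi_\mu .
\]
\end{proposition}

The theorem follows by using the proposition twice.

\begin{proof}[Proof of Theorem \ref{thm:kesten}]
The homomorphisms $G\to\R$ are precisely the maps $\chi\circ\pi$ with
$\chi\in\Hom(\overline G,\R)$, and
$\phi_\mu(\chi\circ\pi)=\phi_{\bar\mu}(\chi)$. The measure $\bar\mu$ is
non-degenerate, and $\overline G$ is abelian and hence amenable. Proposition
\ref{prop:main} for $(\overline G,\bar\mu)$ therefore gives Stone's formula
\[
\lambda(\overline G,\bar\mu)=\inf\phi_{\bar\mu}=\inf\phi_\mu .
\]
Now apply Proposition \ref{prop:main} to $(G,\mu)$.
\end{proof}

\section{Proof of Corollary \ref{cor:centred}}\label{sec:centred}

\begin{proof}
By \eqref{eq:easy} and Proposition \ref{prop:main}, $\lambda(G,\mu)=1$ if and
only if $G$ is amenable and $\phi_\mu\ge1$ everywhere. If $\mu$ is centred then
$\phi_\mu\ge1$, because $e^\chi\ge1+\chi$. Conversely, suppose that
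$\phi_\mu\ge1$ and let $\chi\in\Hom(G,\R)$. As $\chi(g)=O(|g|)$, the moment
condition allows us to differentiate $a\mapsto\phi_\mu(a\chi)$ term by term at
$a=0$. This point is a minimum, so $\sum_g\chi(g)\mu(g)=0$.
\end{proof}

\section{Proof of Proposition \ref{prop:main}
(\texorpdfstring{$\impliedby$}{if})}\label{sec:toamenable}

Here we work below the spectral radius, where the Green series diverges.

\begin{proof}
Write $\lambda=\lambda(G,\mu)$ and suppose that $\lambda=\inf\phi_\mu$. Given
$0<\epsilon<\lambda$, choose $\chi$ with
$\phi_\mu(\chi)\le\min\{1,\lambda+\epsilon\}$, and put $\nu=e^\chi\mu$ and
$t=\lambda-\epsilon$. By \eqref{eq:tilt}, $\nu^{\ast n}(e)=\mu^{\ast n}(e)$, so
$\sum_n t^{-n}\nu^{\ast n}(e)=\infty$. Hence some partial sum
\[
f=\sum_{n=0}^N t^{-n}\nu^{\ast n}\in\ell^1(G)\subset\ell^2(G)
\]
has $f(e)\ge1/\epsilon$. Shifting the index shows that
$\nu\ast f\ge t(f-\delta_e)$. Since $f\ge0$, $t\le1$ and $\|f\|_2\ge f(e)$, the
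unit vector $u=f/\|f\|_2$ satisfies
\[
\langle\nu\ast u,u\rangle\ge t-\frac{tf(e)}{\|f\|_2^2}\ge\lambda-2\epsilon .
\]
Expanding the squares, we obtain
\begin{equation}\label{eq:energy}
\sum_{s\in G}\nu(s)\,\|su-u\|_2^2
=2\phi_\mu(\chi)-2\langle\nu\ast u,u\rangle\le6\epsilon .
\end{equation}

For each $s\in S_\mu$, fix $r$ with $\mu^{\ast r}(s^{-1})>0$. As $\nu$ has mass
at most one, \eqref{eq:tilt} gives
\[
\nu(s)\ge\nu(s)\nu^{\ast r}(s^{-1})=\mu(s)\mu^{\ast r}(s^{-1})=:c_s>0,
\]
where $c_s$ does not depend on $\epsilon$. By the Cauchy--Schwarz inequality and
\eqref{eq:energy}, the probability measure $m_\epsilon=u^2$ satisfies
\[
\|sm_\epsilon-m_\epsilon\|_1\le\|su+u\|_2\,\|su-u\|_2\le2\sqrt{6\epsilon/c_s}.
\]
Let $M$ be a weak$^*$ cluster point of $m_\epsilon$ in $\ell^\infty(G)^*$ as
$\epsilon\to0$. Then $M$ is positive, $M(1)=1$, and $M$ is invariant under every
$s\in S_\mu$. Since $S_\mu$ generates $G$, it is a Banach mean.
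\end{proof}

\section{Proof of Proposition \ref{prop:main}
(\texorpdfstring{$\implies$}{only if})}\label{sec:amenableto}

Here we work above the spectral radius, where the Green series converges.

\begin{proof}
Let $M$ be a Banach mean and let $t>\lambda(G,\mu)$. By \eqref{eq:easy}, it is
enough to find $\chi\in\Hom(G,\R)$ with $\phi_\mu(\chi)\le t$. Put
\[
H=\sum_{n=0}^\infty t^{-n}\mu^{\ast n}.
\]
Then $1\le H(e)<\infty$, and shifting the index shows that
\begin{equation}\label{eq:super}
\sum_{g\in G}\mu^{\ast r}(g)H(g^{-1}x)\le t^rH(x)
\qquad(x\in G,\ r\ge1).
\end{equation}
Given $g$, choose $r$ with $\mu^{\ast r}(g)>0$. Keeping one term of
\eqref{eq:super} gives $gH\le C_gH$ for a constant $0<C_g<\infty$, and the same
bound for $g^{-1}$ translates to $H\le C_{g^{-1}}\,gH$. Evaluating both at $e$
shows that $H$ is finite and positive everywhere, and the two bounds then say
that
\[
b_g:=\log\frac{gH}{H}\in\ell^\infty(G).
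\]
Since $b_{gh}=b_g+g\,b_h$ and $M$ is invariant, $\chi(g):=M(b_g)$ is a
homomorphism.

Applying $M$ to $e^{b_g}\ge e^{\chi(g)}(1+b_g-\chi(g))$ gives Jensen's
inequality $M(e^{b_g})\ge e^{\chi(g)}$. So, for every finite $F\subset G$,
\[
\sum_{g\in F}\mu(g)e^{\chi(g)}
\le M\Big(\sum_{g\in F}\mu(g)\frac{gH}{H}\Big)\le t,
\]
by \eqref{eq:super} with $r=1$. Hence $\phi_\mu(\chi)\le t$.
\end{proof}

This completes the proof of Theorem \ref{thm:kesten}.

\section{Proof of the ratio limit theorem}\label{sec:ratio}

We first identify $\xi$. On $\Z^k$ the following lemma is due to Stone
\cite{Stone,Stone2}.

\begin{lemma}\label{lem:min}
The function $\phi_\mu$ attains its infimum at exactly one point $\xi$.
\end{lemma}

\begin{proof}
Take a minimising sequence $(\chi_j)$ with $\phi_\mu(\chi_j)\le1$. By
\eqref{eq:tilt}, $e^{\chi_j(g)}\mu^{\ast r}(g)\le1$ for all $g$ and $r$. Using
this for $g$ and $g^{-1}$, we see that $(\chi_j(g))_j$ is bounded for each $g$.
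A subsequence therefore converges pointwise to a homomorphism, which is a
minimiser by Fatou's lemma. Two distinct minimisers would differ somewhere on
$S_\mu$, and their average would give a smaller value, by strict convexity of
the exponential.
\end{proof}

As in \cite{DS24}, the idea is that conditioning on an event of subexponentially
small probability does not change the frequency of a block of increments. In
place of the thermodynamic formalism used there, we use Hoeffding's inequality
\cite{Hoeffding}: if $Y$ is the average of $q$ independent random variables with
values in $[0,1]$, then
$\mathbb P(|Y-\mathbb EY|>\epsilon)\le2e^{-2q\epsilon^2}$ for all $\epsilon>0$.

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
Write $\lambda=\lambda(G,\mu)$. By Proposition \ref{prop:main} and Lemma
\ref{lem:min}, there is a unique $\xi$ with $\phi_\mu(\xi)=\lambda$. Then
$\nu=\lambda^{-1}e^\xi\mu$ is a probability measure, and
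\[
p_n:=\nu^{\ast n}=\lambda^{-n}e^\xi\mu^{\ast n}.
\]
We must show that $p_n(g)/p_n(e)\to1$. The sequence $p_n(e)$ is
supermultiplicative and eventually positive, so $p_n(e)^{1/n}$ converges by
Fekete's lemma. The limit is $1$, by the definition of $\lambda$.

Fix $r\ge1$ and $a\in G$ with $p_r(a)>0$. Let $X_1,X_2,\ldots$ be independent
with law $\nu$, and let $A_n$ be the event $X_1\cdots X_n=e$. For large $n$, put
$q=\lfloor n/r\rfloor$ and let $Y_n$ be the proportion of
$j\in\{0,\ldots,q-1\}$ for which $X_{jr+1}\cdots X_{jr+r}=a$. Cyclic
permutations of $(X_1,\ldots,X_n)$ preserve both its law and the event $A_n$, so
\[
\mathbb E(Y_n\mid A_n)=\mathbb P(X_1\cdots X_r=a\mid A_n)
=\frac{p_r(a)\,p_{n-r}(a^{-1})}{p_n(e)}.
\]
On the other hand, Hoeffding's inequality gives, for every $\epsilon>0$,
\[
\big|\mathbb E(Y_n\mid A_n)-p_r(a)\big|
\le\epsilon+\frac{2e^{-2q\epsilon^2}}{p_n(e)},
\]
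and the last term tends to zero. Hence $p_{n-r}(a^{-1})/p_n(e)\to1$.

Given $g$, non-degeneracy and aperiodicity provide an $r$ for which
$p_r(g^{-1})$ and $p_r(e)$ are both positive. Dividing the limit for $a=g^{-1}$
by the limit for $a=e$ gives $p_{n-r}(g)/p_{n-r}(e)\to1$.
\end{proof}

\end{document}
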